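\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Limit laws for an arbitrary pole]{Limit laws for heavy-tailed observables with an arbitrary pole on billiards with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a dispersing billiard with flat cusps, on which typical H\"older observables obey a stable law of index $1/\gamma$, and let $\phi(x)=d(x,x_0)^{-2/\alpha}$. Nicol, Singh and T\"or\"ok obtained stable laws for $\phi$ for almost every $x_0$, when $\alpha\ne1$, $\alpha\ne1/\gamma$ and, if $\alpha>1/\gamma$, a cusp integral does not vanish. We find the normalization and a nondegenerate limit law for every $x_0$ and every $\alpha\in(0,2)$. At $\alpha=1/\gamma$ the pole and the cusps contribute independent stable variables. When the cusp integral vanishes, a cusp of order $\beta$ can produce a third index, $\beta/(\beta-3)$. When $x_0$ is a non-grazing vector at the tip of a flattest cusp, the index is $(\gamma+(1-\gamma)(2/\alpha-1))^{-1}$. Whenever the scaling exponent exceeds $\gamma$, we also prove convergence to a L\'evy process in the $M_1$ topology.
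\end{abstract}

\maketitle

\section{Introduction}

A Birkhoff sum may escape the central limit theorem because the observable has a heavy tail (the Noah effect) or because the system has a long memory (the Joseph effect). Billiards with flat cusps allow the two effects to compete. Zhang~\cite{Z} showed that these billiards mix slowly. Jung and Zhang~\cite{JZ} and Jung, P\`ene and Zhang~\cite{JPZ} proved stable laws for H\"older observables, with an index $1/\gamma$ set by the flattest cusps; see also~\cite{MV}.

Nicol, Singh and T\"or\"ok~\cite{NST}, building on~\cite{CNT,PS}, studied $\phi(x)=d(x,x_0)^{-2/\alpha}$. Their main theorem holds for almost every pole $x_0$ and for $\alpha\neq1$. It gives an $\alpha$-stable limit if $1/\alpha>\gamma$, and a $1/\gamma$-stable limit if $1/\alpha<\gamma$ and a certain integral over a flattest cusp is nonzero. They list a pole at a cusp as work in progress, and expect that the index $(1/\alpha+\gamma)^{-1}$, which they obtain for intermittent maps, is not the right one there.

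Theorem~\ref{main} below treats all $x_0$ and all $\alpha\in(0,2)$. It covers $\alpha=1$, the critical value $\alpha=1/\gamma$ and vanishing cusp integrals. The pole may be periodic or grazing, may have a singular orbit, or may sit at the tip of a cusp. In the last case the theorem confirms the expectation of~\cite{NST} and identifies the index. Theorem~\ref{func} gives $M_1$ convergence when the pole dominates, which was not obtained in~\cite{NST} for $1<\alpha<2$.

We do not split $\phi$ into two observables with separate limit laws. Instead we measure a close approach to the pole and a deep excursion into a cusp on one scale, their probability, and prove one covariance estimate for all scales. Several tools are borrowed. The adiabatic invariant and the expansion rate in a cusp go back to~\cite{CM07,Z,JPZ}; see also~\cite{LPZ} for infinite cusps. We prove the versions we need. The growth lemma was used to bound short returns in~\cite{JZ}, and clusters at nonsingular periodic points were studied in~\cite{CNZ}. The truncation scheme follows~\cite{DH} in the stable case and~\cite{BCD} in the Gaussian case. The telescoping of characteristic functions is in the spirit of~\cite{BJMW}.

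The results are stated in Section~\ref{s:main}. Section~\ref{s:tower} records the two facts about the induced map that we take from the literature. Sections~\ref{s:cusp} and~\ref{s:short} contain the geometry, and Sections~\ref{s:laws} and~\ref{s:lift} the probability. The Appendix treats a pole at a cusp that is not flat.

\section{Background}\label{s:back}

We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also $g=O(f)$. The constants $\vartheta\in(0,1)$ and $\delta>0$ may change from line to line. We use four standard results.

\emph{Coupling}~\cite{Ber}. The absolute regularity coefficient of two random elements is the total variation distance between their joint law and the product of their laws. If each of $n$ variables has coefficient at most $\eps$ with the vector of its predecessors, then, outside an event of probability $n\eps$, they coincide with independent variables having the same laws.

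\emph{Maximal inequality}~\cite{Ser}. If the partial sums of a stationary sequence satisfy $\E S_k^2\le kB$ for $k\le n$, then $\E\max_{k\le n}S_k^2\le nB\log_2^2(4n)$.

\emph{Skorokhod's theorem}~\cite[Theorem 16.14]{Kal}. If the row sums of a rowwise i.i.d.\ array converge in law, then the partial sum processes converge in $J_1$ to the corresponding L\'evy process.

\emph{Change of measure}~\cite{Zw}. For an ergodic probability preserving map and normalizations tending to infinity, a limit law for Birkhoff sums, or for their processes, that holds for one absolutely continuous probability measure holds for all of them.

\section{The billiard model}

We use the tables of~\cite{JPZ,NST}. The boundary of $Q\subset\R^2$ has length $\ell$ and consists of $q\ge3$ dispersing $C^3$ curves, meeting at cusps $P_1,\dots,P_q$. The curvature is positive except possibly at the cusps. In Cartesian coordinates $(s,z)$ centered at $P_i$, the two walls are $z=z_+(s)$ and $z=-z_-(s)$, $s\ge0$, where, with $\beta=\beta_i\ge2$,
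\begin{equation}\label{walls}
\begin{gathered}
z_\pm=\frac{C_{i,\pm}}{\beta}s^\beta+O(s^{2\beta-1}),\qquad z_\pm'=C_{i,\pm}s^{\beta-1}+O(s^{2\beta-2}),\\
z_\pm''=(\beta-1)C_{i,\pm}s^{\beta-2}+o(s^{\beta-2}).
\end{gathered}
\end{equation}
The third formula follows from the second for walls that are $C^3$ up to the tip. For $2<\beta<3$, where $C^3$ can only be meant away from the tip, it is part of the definition. We assume $C_{i,\pm}\ge0$ and $C_i:=C_{i,+}+C_{i,-}>0$, and that the tangent ray from a cusp does not end at another cusp. Put
\[
\gamma_i=1-1/\beta_i,\qquad \gamma=\max_i\gamma_i,
\]
and assume $\gamma>1/2$.

The collision map $T$ acts on $\widetilde Q=(\R/\ell\Z)\times[0,\pi]$ and preserves the ergodic measure $d\mu=(2\ell)^{-1}\sin\theta\,dr\,d\theta$. The metric is $d(x,x')=|r-r'|+|\theta-\theta'|$, where $|r-r'|$ is distance on the circle. The cusp $P_i$ has coordinate $r_i$.

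A one-parameter family of trajectories has a Jacobi field $J$, the transverse displacement. Its time derivative $J'$ is the variation of the direction. The field is affine during flights and continuous at collisions, where $J'$ jumps by $2\mathcal KJ/\sin\theta$, with $\mathcal K$ the curvature. At a collision $|J|=\sin\theta\,|dr|$, and $d\theta$ is, up to sign, the mean of the two values of $J'$. See~\cite[Chapter 3]{CM}.

\section{Main results}\label{s:main}

Fix any $x_0=(r_0,\theta_0)\in\widetilde Q$ and $\alpha\in(0,2)$. Let $p=2/\alpha>1$ and $\phi=d(\cdot,x_0)^{-p}$. Put $g=1$ if $x_0$ is \emph{grazing}, that is $\theta_0\in\{0,\pi\}$, and $g=0$ otherwise. Say that $x_0$ is \emph{over} $P_i$ if $r_0=r_i$. Put $\beta_0=\beta_i$ in that case and $\beta_0=2$ if $x_0$ is over no cusp, and define
\[
H=\frac{\beta_0-2+p}{\beta_0+g}.
\]
Then $H>1/3$, and $H>1/2$ if $g=0$. The function $\phi$ is integrable exactly when $H<1$. Let $c=\mu(\phi)$ if $H<1$, and $c=0$ otherwise.

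\subsection{Sources of large values}
Each cusp is a \emph{source}, labeled $i\in\{1,\dots,q\}$. If $x_0$ is over no cusp, it is a further source, labeled $0$. A source has a frequency $\lambda_i$, an exponent $e_i$ and an amplitude $A_i$. Their meaning is that an event of probability about $\lambda_iu$ adds about $A_iu^{-e_i}$ to the Birkhoff sum.

For source $0$ let $e_0=H$ and $A_0=1$, with $\lambda_0=\sin\theta_0/\ell$ if $g=0$ and $\lambda_0=1/(6\ell)$ if $g=1$. For a cusp let $\lambda_i=C_i/(\beta_i\ell)$, $\Delta_i=|r_i-r_0|$, and
\[
I_i=\int_0^\pi(\phi(r_i,\theta)-c)\sin^{\gamma_i}\theta\,d\theta,\qquad
I_i^{(k)}=\int_0^\pi\frac{\sin^{1-(k+1)/\beta_i}\theta}{(\Delta_i+|\theta-\theta_0|)^{p+k}}\,d\theta .
\]
The exponent and amplitude are given by the following table.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|c|l}
&\text{case}&e_i&C_iA_i\\ \hline
1&\Delta_i>0,\ I_i\ne0&\gamma_i&I_i\\
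2&\Delta_i=\ell/2,\ I_i=0&1-2/\beta_i&pI_i^{(1)}\\
3&0<\Delta_i<\ell/2,\ I_i=0&1-3/\beta_i&\frac12p(p+1)I_i^{(2)}\\
4&\Delta_i=0,\ g=0&H&2\sin^H\theta_0/(p-1)\\ \hline
&\Delta_i=0,\ g=1,\text{ and}&&\\
5&\quad p>1+\gamma_i&H&\int_0^\infty(y+y^{-1/\beta_i})^{-p}y^{\gamma_i}dy\\
6&\quad p=1+\gamma_i&H=\gamma_i&1/(\beta_i+1)\\
7&\quad p<1+\gamma_i,\ I_i\neq0&\gamma_i&I_i\\
8&\quad p<1+\gamma_i,\ I_i=0&H&\int_0^\infty[(y+y^{-1/\beta_i})^{-p}-y^{-p}]y^{\gamma_i}dy
\end{array}
\]
In row 6 the contribution carries an extra factor $\log(1/u)$. If $\beta_i=2$, the amplitude in rows 4, 5 and 8 is replaced by a bounded random variable, defined in the Appendix. No amplitude is almost surely zero.

Let $h=\max_ie_i$, so that $h\ge H$. If a source in row 6 has $e_i=h$, we speak of the \emph{logarithmic case}; that source alone is \emph{dominant}, and $b(v)=v^h\log v$. Otherwise all sources with $e_i=h$ are dominant, and $b(v)=v^h$.

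\subsection{Periodic poles}\label{s:per}
Call $x_0$ \emph{periodic} if it is neither grazing nor over a cusp and its trajectory closes up. The trajectory may touch walls tangentially. Ignoring the touched walls gives a smooth return map near $x_0$. Its derivative $B$ is hyperbolic, with $|\det B|=1$. Let $D\subset\R^2$ be the open cone of displacements that, to first order, move the trajectory away from every touched wall. If there are no tangencies, $D=\R^2$.

The \emph{orbit} of $y\in\R^2$ is the maximal string $\dots,B^{-1}y,y,By,\dots$ in which every term that has a successor lies in $D$. With $|\cdot|$ the $\ell^1$ norm, let $\Psi(y)$ be the sum of $|y'|^{-p}$ over this orbit. Let $\Omega$ be the cone of those $y$ that are the first point of least norm on their orbit. Almost every orbit meets $\Omega$ exactly once, and $\Psi\asymp|y|^{-p}$ on $\Omega$ by hyperbolicity. Put
\[
\Theta_0=\tfrac12\operatorname{Leb}\{y\in\Omega:\Psi(y)>1\}\in(0,\infty).
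\]
For every source other than a periodic pole put $\Theta_i=1$.

\subsection{The limit laws}
Let $c_n=c$ if $H\ne1$. If $H=1$, let $c_n\asymp\log n$ be the truncated mean~\eqref{cn}.

\begin{thm}\label{main}
For every $x_0\in\widetilde Q$ and every $\alpha\in(0,2)$,
\[
\frac1{b_n}\sum_{j=0}^{n-1}(\phi\circ T^j-c_n)\dto X
\]
with respect to $\mu$, where $X$ is nondegenerate and $b_n$, $X$ are as follows.
\begin{itemize}
\item[(a)] If $h>1/2$, then $b_n=b(n)$ and $X$ is stable of index $1/h$. Its L\'evy measure $\Pi$ is given by
\[
\Pi\{y:\pm y>x\}=x^{-1/h}\sum_{i\ \mathrm{dominant}}\Theta_i\lambda_i\,\E\big[\max(\pm A_i,0)^{1/h}\big],\qquad x>0.
\]
For $h\neq1$, $\log\E e^{\mathrm i\xi X}=\int(e^{\mathrm i\xi y}-1-\mathrm i\xi y\one_{\{h<1\}})\,\Pi(dy)$.
\item[(b)] If $h=1/2$, then $b_n=(n\log n)^{1/2}$, or $b_n=(\frac13n\log^3n)^{1/2}$ in the logarithmic case, and $X$ is centered normal with variance $\sum_{i\ \mathrm{dominant}}\lambda_iA_i^2$.
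\item[(c)] If $h<1/2$, then $b_n=n^{1/2}$ and $X$ is centered normal with positive variance.
\end{itemize}
Cases {\rm(b)} and {\rm(c)} can occur only for grazing $x_0$.
\end{thm}

\begin{thm}\label{func}
If $h>\gamma$, then $b_n^{-1}\sum_{j<\lfloor nt\rfloor}(\phi\circ T^j-c_n)$ converges in $(D[0,\infty),M_1)$ to the L\'evy process whose law at time $1$ is that of $X$.
\end{thm}

The next two corollaries are read off from the table. The first contains~\cite[Theorem 4.1]{NST}.

\begin{cor}
Let $x_0$ be any point that is neither grazing nor over a cusp. Then $X$ is stable.
\begin{itemize}
\item[(a)] If $1/\alpha>\gamma$, including $\alpha=1$, the index is $\alpha$.
\item[(b)] If $1/\alpha=\gamma$, then $X$ is a sum of independent $\alpha$-stable variables, one for the pole and one for each flattest cusp with $I_i\ne0$.
\item[(c)] If $1/\alpha<\gamma$ and $I_i\ne0$ at some flattest cusp, the index is $1/\gamma$.
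\item[(d)] In the remaining case the index is $1/\max(1/\alpha,e_1,\dots,e_q)$, with $e_i$ from rows 1--3.
\end{itemize}
\end{cor}

\begin{cor}\label{tip}
If $x_0$ is over a flattest cusp and is not grazing, then $X$ is stable of index $(\gamma+(1-\gamma)(2/\alpha-1))^{-1}$. This is strictly larger than $(1/\alpha+\gamma)^{-1}$.
\end{cor}

\begin{rmk}
Row 3 does occur. Take $\theta_0=\pi/2$ and $1<\alpha<2$, and vary $r_0$. Then $c$ is constant, while $I_i$ is continuous and decreasing in $\Delta_i$ and tends to $+\infty$ as $\Delta_i\to0$. The $r$-average $G(\theta)$ of $\phi-c$ decreases with $|\theta-\pi/2|$, and $\int G\sin\theta\,d\theta=0$. Hence the $r_0$-average $\int G\sin^{\gamma_i}\theta\,d\theta$ of $I_i$ is negative, and $I_i=0$ for some $\Delta_i\in(0,\ell/2)$. If $\beta_i=12$, the other cusps have order $3$, and $\alpha=3/2$, the index at this pole is $4/3$. It is neither $\alpha$ nor $1/\gamma=12/11$.
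\end{rmk}

\section{The tower construction}\label{s:tower}

Let $M$ be the set of collisions at distance at least $\eps_0$ from every tip, as in~\cite{JPZ}. Let $R$ be the first return time to $M$, $F=T^R$, and $\mu_M=\mu(\cdot\,|M)$. We take $\eps_0$ so small that the collisions between two visits to $M$ lie in one cusp. We also require that $x_0$, if it is over no cusp, and its whole trajectory, if it is periodic, are farther than $\eps_0$ from the tips. Flights that begin or end in $M$ have length bounded below. Put
\[
V=\sum_{k=0}^{R-1}(\phi\circ T^k-c),\qquad S_kf=\sum_{j=0}^{k-1}f\circ F^j .
\]
Expectations of functions on $M$ refer to $\mu_M$. If $H<1$, then $\E V=0$ by Kac's formula.

The map $F$ is mixing, is modeled by a Young tower with exponential tails, and satisfies the growth lemma. See~\cite[Lemmas 9 and 10]{Z} and the general framework of~\cite{CZ}, which is applied to the present tables in~\cite{JPZ}. We do not reprove these facts. We use them in the following form.

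\medskip
\noindent\textbf{(Y)} \emph{On an extension of $(M,\mu_M)$ there are discrete variables $\zeta_j$, $j\in\Z$, with two properties. The absolute regularity coefficient of $(\zeta_l)_{l\le j}$ and $(\zeta_l)_{l\ge j+k}$ is $O(\vartheta^k)$. If two points share the symbols $\zeta_{j-k},\dots,\zeta_{j+k}$, their $F^j$-images are joined by an arc of stable manifold and an arc of unstable manifold, on which $R$ is constant and $T,\dots,T^R$ are smooth; these arcs and their $F$-images have length $O(\vartheta^k)$.}
\medskip

Here $(\zeta_j)$ is the itinerary in the natural extension of the tower, and the second property is part of the construction~\cite{Y98}. For the first, note that the past determines the time of the next visit to the base, and that this time has exponential tails. The conditional density at that visit is uniformly regular, so it equidistributes exponentially fast in total variation~\cite{Y99}. If the tower is periodic, condition on one cyclic class; it still projects onto $\mu_M$ because $F$ is mixing.

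An \emph{unstable curve} is the trace on $M$ of a flat or divergent incoming wave front. Along it $|dr|$, $|d\theta|$ and the variation of the outgoing direction are comparable to arc length. The \emph{homogeneity strips} are cut out by the lines $\theta=k^{-2}$ and $\theta=\pi-k^{-2}$, for large $k$. An unstable curve is \emph{regular} if it lies in one strip and its curvature is at most a fixed large constant.

\medskip
\noindent\textbf{(G)} \emph{There is $\kappa\in(0,1]$ such that, for every regular $W$ and $j\ge0$, the set $F^jW$ is a countable union of regular curves $W'$, the map $F^{-j}$ has uniformly bounded distortion on each $W'$, and}
\[
\sum_{W'}|F^{-j}W'|\,|W'|^{-\kappa}\lesssim|W|\,(\vartheta^j|W|^{-\kappa}+1).
\]

\subsection{A common scale for rare events}
If source $0$ is present, let $u_0(x)=d(x,x_0)^{2+g}$. If $x\in M$ enters cusp $i$ next, and $s_*$ is the least abscissa it reaches there, let $u_i(x)=s_*^{\beta_i}$; otherwise let $u_i(x)=\infty$. Put $E_i(t)=\{x\in M:u_i\le t\}$. Then
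\begin{equation}\label{freq}
\mu(E_i(t))\sim\lambda_it\quad(t\to0),\qquad\text{and $u_i$ has a bounded density near $0$.}
\end{equation}
For $i=0$ this is a direct integration. For a cusp, let $w=z_++z_-$ be its width. An excursion with $s_*<\sigma$ crosses the segment $s=\sigma$ inward exactly once. Invariance of the flux therefore gives $\mu(E_i(\sigma^{\beta_i}))=w(\sigma)/\ell$.

Fix a small $t_0=2^{-a_0}$ and let $m=\min(t_0,\min_iu_i)$. When $H=1$ we define
\begin{equation}\label{cn}
c_n=\int_{\{m>1/n\}}V\,d\mu .
\end{equation}

\begin{lem}\label{approx}
Let $f$ be $V$ or $R$, multiplied by $\one_{\{t<m\le t'\}}$. Uniformly in $j,t,t'$, outside a set of measure $O(\vartheta^k)$, the function $f\circ F^j$ is within $O(\vartheta^k)$ of a function of $\zeta_{j-k},\dots,\zeta_{j+k}$ that is bounded by $\sup|f|$.
\end{lem}

\begin{proof}
With $\vartheta$ from (Y), let $\eps=\vartheta^{k/(2p+6)}$. Discard the $x\in M$ with $R(x)>1/\eps$, and those for which some $T^lx$, $l<R(x)$, has $\sin\theta<\eps$ or lies within $\eps$ of $x_0$. By Markov's inequality and Kac's formula they have measure $O(\eps)$.

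Let $x$ remain, and let $x'$ be joined to it as in (Y). Along an unstable arc $|J|$ and $|J'|$ increase with time, and along a stable arc they decrease. So $\int|d\theta|$ and $\int\sin\theta\,|dr|$ are $O(\vartheta^k)$ on the $T^l$-images of both arcs, $l<R$. Hence $d(T^lx,T^lx')\lesssim\vartheta^k/\eps$ and $|V(x)-V(x')|\lesssim\vartheta^k\eps^{-p-3}=\vartheta^{k/2}$. The finite $u_i$ also change by $O(\vartheta^{k/2})$. By~\eqref{freq} we may discard as well the $x$ for which such a change can alter the indicator. On each atom of $\zeta_{j-k},\dots,\zeta_{j+k}$, use the value of $f$ at one remaining point of its $F^j$-image, or $0$ if there is none.
\end{proof}

Cut a time interval of length $O(n)$ into \emph{blocks} of length $L=\lfloor\log^3n\rfloor$, separated by \emph{gaps} of length $\lfloor\log^2n\rfloor$. Lemma~\ref{approx} with $k\approx\frac13\log^2n$, together with (Y) and coupling, gives the following.

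\begin{cor}\label{blocks}
For $f$ as in Lemma~\ref{approx}, the block sums of $f$ can be coupled with independent copies of $S_Lf$ so that the sum of the absolute differences tends to $0$ in probability. The analogous statement holds for the gap sums.
\end{cor}

\section{Excursions into a cusp}\label{s:cusp}

In this section we fix a cusp and drop its index, also from $\gamma_i$. Consider an excursion with $N=R-1$ collisions and small $u=s_*^\beta$. The collisions alternate between the walls. At the $k$th one let $s_k$ be the abscissa, $z_k=z_\pm(s_k)$ and $a_k=\arctan z'_\pm(s_k)$. Let $\eta_k\in(0,\pi)$ be the angle between the outgoing velocity and the tangent directed toward the tip. Thus $\theta=\eta$ on one wall and $\theta=\pi-\eta$ on the other. The outgoing velocity makes the angle $\psi_k=\eta_k+a_k$ with the inward axis, and
\begin{equation}\label{rec}
\eta_{k+1}=\eta_k+a_k+a_{k+1},\qquad s_k-s_{k+1}=(z_k+z_{k+1})\cot\psi_k .
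\end{equation}
Put $\delta_k=s_k^{\beta-1}/\sin\eta_k$ and $\bar s=u^{1/(2\beta-1)}$.

\begin{lem}\label{adiab}
{\rm(a)} For $2\le k\le N-1$ we have $\delta_k\lesssim1/\min(k,N+1-k)$ and $s_k^\beta\sin\eta_k=ue^{O(\delta_k)}$. When $\delta_k$ is small,
\begin{equation}\label{step}
\frac{s_{k+1}}{s_k}=1-\frac C\beta\delta_k\cos\eta_k+O(\delta_k^2),\qquad \eta_{k+1}-\eta_k=Cs_k^{\beta-1}(1+O(\delta_k)).
\end{equation}
{\rm(b)} For fixed $k\ge2$, counted from either end, $s_k\asymp\bar s$ and $\sin\eta_k\asymp\bar s^{\beta-1}$. Also $N\lesssim u^{-\gamma}$, and $N\to\infty$ as $u\to0$.

\noindent{\rm(c)} The lines of entry and exit make an angle $O(\bar s^{\beta-1})$ with the axis and pass within $O(\bar s^\beta)$ of the tip.
\end{lem}

\begin{proof}
A flight that spans the abscissas $[s,2s]$ has slope at most $w(2s)/s\lesssim s^{\beta-1}$. In particular the deepest collision $k_*$ is neither the first nor the last. Since $\psi_k$ increases, $s_k$ decreases up to $k_*$, and $|\eta_{k_*}-\pi/2|\le a_{k_*}$. By time reversal it suffices to treat $k\le k_*$.

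For $2\le k<k_*$ we have $\eta_k\ge a_{k-1}+a_k$, so $\tan\eta_k\ge w'(s_k)$ by convexity of the walls. Hence
\[
\delta_k\lesssim1,\qquad s_k-s_{k+1}\le w(s_k)/w'(s_k)\le\tfrac23s_k,\qquad \eta_{k+1}\le2\eta_k .
\]
Expanding~\eqref{rec} with~\eqref{walls} now gives~\eqref{step}. So $\log(s^\beta\sin\eta)$ changes by $O(\delta_k^2)$ at step $k$: the first order terms cancel when $\delta_k$ is small, and the change is always bounded. For $2\le k\le j\le k_*$ we have $\eta_j-\eta_k\gtrsim(j-k)s_j^{\beta-1}$, and therefore
\begin{equation}\label{delta}
1/\delta_j\gtrsim1/\delta_k+j-k .
\end{equation}
Thus $\sum_{j=k}^{k_*}\delta_j^2\lesssim\delta_k$, which proves (a).

By (a), $s_2\lesssim\bar s$. If $s_1\ge2s_2$, apply the slope bound to the flight from the first collision to the second. Otherwise apply it to the entering flight. In both cases $\psi_1\lesssim s_2^{\beta-1}$. Hence $\delta_2\asymp1$ and $s_2\asymp\bar s$. Each step changes $s$ and $\eta$ by bounded factors and increases $\eta$ by at least a constant times $s_*^{\beta-1}$. This proves (b).

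The line leaving the first collision has the properties in (c). Let $\chi\ge0$ be the angle at that collision between the tangent and the chord to the tip. The outgoing line makes the angles $a_1+\eta_1$ with the axis and $\chi+\eta_1$ with the chord. The incoming line makes the smaller angles $|a_1-\eta_1|$ and $|\chi-\eta_1|$. This proves (c).
\end{proof}

Let $\widehat V=\sum_{k=1}^N(\phi(T^kx)-c)$, so that $V=\phi-c+\widehat V$.

\begin{prop}\label{sum}
Suppose $\Delta>0$ or $\beta>2$. Then, uniformly as $u\to0$,
\[
\widehat V=(A+o(1))u^{-e}+O(\log(1/u)),
\]
with $u^{-e}$ replaced by $u^{-e}\log(1/u)$ in row 6.
\end{prop}

\begin{proof}
Let $\sigma(\theta)=(u/\sin\theta)^{1/\beta}$ and $d_k=d(T^kx,x_0)$. By Lemma~\ref{adiab}, $d_k\gtrsim d_*$, where $d_*=1$ in rows 1--3, $d_*=u^{1/\beta}$ in row 4, and $d_*=u^{1/(\beta+1)}$ in rows 5--8. The same bound holds on the curves $(r_i\pm\sigma(\theta),\theta)$, as long as $\sigma$ is small. We claim that, with $\bar\theta=\bar s^{\beta-1}$,
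\begin{equation}\label{riem}
\widehat V=\frac{u^{-\gamma}}{2C}\sum_\pm\int_{\bar\theta}^{\pi-\bar\theta}\big(\phi(r_i\pm\sigma(\theta),\theta)-c\big)\sin^\gamma\theta\,d\theta+O\big(d_*^{-p}\log(1/u)\big).
\end{equation}

Fix a large $k_0$ and let $k_0\le k\le N-k_0$. By Lemma~\ref{adiab}, the interval $[\eta_k,\eta_{k+2}]$ has mass $1+O(\delta_k)$ for the measure $(2C)^{-1}u^{-\gamma}\sin^\gamma\eta\,d\eta$. The corresponding arc of the curve lies within $O(\delta_ks_k+s_k^{\beta-1})$ of $T^kx$. This is small compared with $d_k$, because either $d_k\asymp1$, or $d_k\ge s_k$ and $\beta>2$. So replacing the $k$th term by the integral over the arc costs
\[
O(\delta_kd_*^{-p}+s_k^{\beta-1}d_k^{-p-1}).
\]
Now $\sum\delta_k\lesssim\log(1/u)$. Since $s_k^{\beta-1}$ is comparable to the spacing of the angles,
\[
\sum_ks_k^{\beta-1}d_k^{-p-1}\lesssim\int(d_*+|\theta-\theta_0|)^{-p-1}d\theta\lesssim d_*^{-p}.
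\]
The omitted collisions, and the adjustment of the limits of integration, cost $O(d_*^{-p})$ because $u^{-\gamma}\bar\theta^{1+\gamma}=1$. This proves~\eqref{riem}. In rows 4--8 its error term is $o(u^{-H})$, since $\beta>2$.

\emph{Rows 1--3.} On the range of integration $\sigma\to0$ uniformly. Put $\rho=\Delta+|\theta-\theta_0|$. The mean of the two values $\phi(r_i\pm\sigma,\theta)$ is $\rho^{-p}+p\sigma\rho^{-p-1}+O(\sigma^2)$ if $\Delta=\ell/2$. Otherwise the linear terms cancel, and it is $\rho^{-p}+\frac12p(p+1)\sigma^2\rho^{-p-2}+O(\sigma^4)$. The term $\rho^{-p}-c$ contributes $u^{-\gamma}I/C+O(1)$. The next term gives row 2 or 3.

\emph{Row 4.} Since $p>1$, each integral concentrates at $\theta_0$ and is asymptotic to $2\sigma(\theta_0)^{1-p}\sin^\gamma\theta_0/(p-1)$. Here $H=\gamma+(p-1)/\beta$.

\emph{Rows 5--8.} By symmetry take $\theta_0=0$, so that $\phi=(\sigma+\theta)^{-p}$. Row 7 follows by dominated convergence. In row 6 each integral equals $\log(1/d_*)+O(1)$. In row 5 substitute $\theta=d_*y$. Then $\sigma/d_*\to y^{-1/\beta}$, $\bar\theta/d_*\to0$ and $u^{-\gamma}d_*^{1+\gamma-p}=u^{-H}$, and dominated convergence applies.

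In row 8 first subtract $\theta^{-p}-c$ from the integrand. As $I=0$, this changes the integral by $O(\bar\theta^{1+\gamma-p})=o(d_*^{1+\gamma-p})$. The range $\theta>\pi/2$ then contributes $O(u^{1/\beta})=o(d_*^{1+\gamma-p})$. On the rest use the same substitution, with the dominating function $y^{\gamma-p}\min(1,y^{-1-1/\beta})$.
\end{proof}

The case $\Delta=0$, $\beta=2$ is Proposition~\ref{nonflat}. Together the two propositions show that on all of $M$
\begin{equation}\label{size}
|V|\lesssim b(1/m).
\end{equation}

\begin{lem}\label{expand}
A Jacobi field with $J,J'\ge0$ just after $x\in M$ has size $\gtrsim R(x)^{1+\delta}(J+J')$ at $Fx$.
\end{lem}

\begin{proof}
After the first flight the field is $\gtrsim J+J'$, and it never decreases. So we may assume that $u$ is small. Let $\mathbf j_k=(J_k,s_kJ_k')^{\mathsf T}$, taken just after collision $k$. For $k_0\le k\le N-k_0$, a flight has length $(C/\beta+o(1))s_k\delta_k$, and two successive curvatures add up to $((\beta-1)C+o(1))s_k^{\beta-2}$. Here $o(1)$ is uniformly small when $k_0$ is large and $u$ is small. With~\eqref{step} this gives
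\[
\mathbf j_{k+2}=\mathbf j_k+\frac1\beta\int_{\eta_k}^{\eta_{k+2}}\frac{d\eta}{\sin\eta}\;
\left[\begin{pmatrix}0&1\\ \beta(\beta-1)&-\cos\eta_k\end{pmatrix}+o(1)\right]\mathbf j_k .
\]
The row $(\beta,1)$ times this matrix is at least $(\beta-1)(\beta,1)$, entry by entry. For $\eta_k$ near $\pi$, the row $(\beta-1,1)$ times the matrix is close to $\beta(\beta-1,1)$.

Use the first row while $\eta\le\pi/2$, and the second when $\eta$ is near $\pi$. In between, both entries of $\mathbf j_k$ increase. Over each of the two ranges $\int d\eta/\sin\eta=(\beta-1)\log(1/\bar s)+O(1)$. So for any $\eps>0$ the norm of $\mathbf j$ grows by a factor
\[
\gtrsim\bar s^{\,-(\beta-1)(\frac{\beta-1}\beta+1)+\eps}=u^{-\gamma}\bar s^{\,\eps}.
\]
For $k$ near $N-k_0$ we have $\delta_k\asymp1$ and $s_k\asymp\bar s$, so two more collisions make $J'\gtrsim|\mathbf j_k|/\bar s$. After the last flight the field is therefore $\gtrsim u^{-\gamma}\bar s^{\,\eps-1}(J+J')$. Finally, $R\lesssim u^{-\gamma}$.
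\end{proof}

\section{Short returns}\label{s:short}

\begin{lem}\label{short}
Let $i,i'$ be sources. For $j\ge1$, and also for $j=0$ if $i\ne i'$,
\[
\mu(E_i(t)\cap F^{-j}E_{i'}(t))\lesssim t^{1+\delta}+\vartheta^jt\,\one_{\{i=i'=0\}} .
\]
\end{lem}

\begin{proof}
Say that $E\subset M$ has \emph{width} $\omega$ if it meets each regular curve in length $O(\omega)$. It then occupies a fraction $O((\omega/|W'|)^\kappa)$ of each curve $W'$ in (G). So for regular $W$,
\[
|W\cap F^{-j}E|\lesssim\omega^\kappa|W|(\vartheta^j|W|^{-\kappa}+1).
\]
Write $|\cdot|_*=\int\sin\theta\,|dr|$. Let $W$ be an unstable curve of bounded curvature with $|W|_*\le l$, on which $\sin\theta\le\varsigma$. Its part $W_k$ in the $k$th strip has $|W_k|_*\asymp k^{-2}|W_k|$. By H\"older's inequality, $\sum_k|W_k|_*^{1-\kappa}k^{-2\kappa}\lesssim l^{1-\kappa}\varsigma^{\kappa/2}$. Hence
\begin{equation}\label{curve}
|W\cap F^{-j}E|_*\lesssim l\,\omega^\kappa\big(\vartheta^j(\sqrt\varsigma/l)^\kappa+1\big).
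\end{equation}

\emph{Widths.} The ball $E_0(t)$ has radius $\rho=t^{1/(2+g)}$ and width $t^{1/2}$. For $g=1$ this holds because the strips that meet it have height $O(\rho^{3/2})$. For a cusp, $E_i(t)$ has width $t^{\beta_i/(2\beta_i-1)}\le t^{1/2+\delta}$. Indeed, by Lemma~\ref{adiab}(c), its points on a regular curve lie in boundedly many short subarcs. The rays from such a subarc diverge at a rate $\asymp1$, and the tip lies ahead at distance $\asymp1$. So their signed distance from the tip varies at a rate $\gtrsim1$, and Lemma~\ref{adiab}(c) gives the width.

\emph{Starting from the ball.} Foliate $E_0(t)$ by the curves of constant incoming direction. The directions fill an interval of length $O(\rho)$, and $\mu$ is a constant times the product of angular measure and $|\cdot|_*$. Apply~\eqref{curve} with $l\asymp\rho^{1+g}$ and $\varsigma=\rho^g$:
\[
\mu(E_0(t)\cap F^{-j}E)\lesssim t\,\omega^\kappa(\vartheta^jt^{-\kappa/2}+1),\qquad j\ge0.
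\]
This proves the cases with $i=0$. It also settles $j=0$, since the sets $E_i(t)$ of distinct cusps are disjoint.

\emph{Starting from a cusp.} Let $l=t^{(\beta_i-1)/(2\beta_i-1)}\ge t^{1/2-\delta}$. By Lemma~\ref{adiab}(c), the exit lines belong to pencils of aperture $O(l)$ whose vertices fill a segment of length $O(t/l)$ on the line $s=0$. After leaving the cusp, each pencil traces on $M$ boundedly many unstable curves of bounded curvature. On them $|\cdot|_*$ is comparable to the angular measure of the pencil. By~\eqref{curve},
\[
\mu(FE_i(t)\cap F^{-j}E)\lesssim t(\omega/l)^\kappa,\qquad j\ge0.
\]
Take $\omega=t^{1/2}$.
\end{proof}

\begin{lem}\label{cluster}
Fix $j\ge1$ and let $t\to0$. If $x_0$ is not periodic, then $E_0(t)\cap F^{-j}E_0(t)$ has measure $o(t)$. If $x_0$ is periodic, then, up to measure $o(t)$, the points of this set follow the closed trajectory a whole number of times without colliding at its tangencies.
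\end{lem}

\begin{proof}
Cut the walls into finitely many short arcs, each wall of a cusp outside $M$ being one arc. The \emph{itinerary} of $x$ is the sequence of arcs met by $x,Tx,\dots,F^jx$.

For a given itinerary, the end positions $(r,r')$ determine the trajectory. To see this, recall that the length of a polygonal path is a convex function of its vertices. At a trajectory, its gradient in an inner vertex is normal to the wall and points out of $Q$. The arc lies strictly on that side of its tangent. So the trajectory is strictly shorter than any other path with the same ends and arcs.

Let $\Lambda(x)$ be the value at $F^jx$ of the Jacobi field with $J=0$, $J'=1$ at $x$. In the coordinates $(r,r')$,
\[
d\mu=\frac{\sin\theta\sin\theta'}{2\ell\Lambda}\,dr\,dr'.
\]
With $\rho=t^{1/(2+g)}$, one itinerary therefore contributes $O(\rho^{2+2g}/\inf\Lambda)$ to the measure of our set. By Lemma~\ref{expand}, $\Lambda\gtrsim\prod_{l<j}R(F^lx)^{1+\delta}$, and boundedly many itineraries share the same return times. Hence $\sum1/\inf\Lambda$, taken over all itineraries, is finite. If $g=1$, the total is $O(\rho^4)=o(t)$.

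Let $g=0$ and $\eps>0$. All but finitely many itineraries together contribute at most $\eps t$. The remaining ones stay away from the tips, by Lemma~\ref{adiab}(b), so the curvature along them is bounded below. For these, an inner collision with $\sin\theta\le\varsigma$ forces $\Lambda\gtrsim1/\varsigma$. Such points contribute at most $\eps t$ if $\varsigma$ is small.

The points that are left have boundedly many collisions, all with $\sin\theta>\varsigma$. If there are such points for arbitrarily small $t$, their trajectories accumulate on a closed trajectory through $x_0$. For small $t$ they follow it, and they cannot collide at its tangencies.
\end{proof}

\section{Limit laws for the induced map}\label{s:laws}

Combining~\eqref{freq}, Propositions~\ref{sum} and~\ref{nonflat}, and the case $j=0$ of Lemma~\ref{short}, we obtain the following description of one large value.

\medskip
\noindent\textbf{(S)} \emph{Fix $K$ and let $t\to0$. Under $t^{-1}\mu$ restricted to $E_i(Kt)$, the pair $(m/t,\,V/b(1/t))$ converges weakly to $(u,A_iu^{-h})$. Here $u$ has the measure $\lambda_i\,du$ on $(0,K)$ and is independent of $A_i$, and $A_i$ is replaced by $0$ if $i$ is not dominant.}
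\medskip

In particular $c_n\asymp\log n$ when $H=1$.

\subsection{Covariances}
For $a\ge a_0$ let
\[
X_a=V\one_{\{2^{-a-1}<m\le2^{-a}\}},\qquad v_a=2^{-a}b(2^a)^2 .
\]

\begin{lem}\label{cov}
For $a\le a'$ and $j\in\Z$,
\begin{equation}\label{cov1}
|\Cov(X_a,X_{a'}\circ F^j)|\lesssim\vartheta^{|j|}\,2^{-(a'-a)/24}\,v_{a'} .
\end{equation}
The bound persists if the ranges of $m$ are shortened. In particular,
\begin{equation}\label{var}
\Var S_k(V\one_{\{t<m\le t'\}})\lesssim k\sum_{t<2^{-a}<2t'}v_a .
\end{equation}
The same holds for $R$ in place of $V$, with $b(v)=v^\gamma$.
\end{lem}

\begin{proof}
We use~\eqref{size} and $h>1/3$. The latter gives $b(2^a)\le2^{-(a'-a)/3}b(2^{a'})$. The product of the means is $\lesssim2^{-a}2^{-(a'-a)/3}v_{a'}$, and $\E X_a^2\lesssim v_a$. This settles $j=0$.

For $j\ne0$, the supports of $X_a$ and $X_{a'}\circ F^j$ meet in measure $O(2^{-a}(\vartheta^{|j|}+2^{-a\delta}))$ by Lemma~\ref{short}, and also in measure $O(2^{-a'})$. Take the geometric mean of these bounds with weights $1/4$ and $3/4$. Assuming $\delta\le1/6$, we get
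\begin{align*}
|\Cov(X_a,X_{a'}\circ F^j)|&\lesssim(\vartheta^{|j|/4}+2^{-a\delta/4})\,2^{-(a'-a)/12}v_{a'}\\
&\le(\vartheta^{|j|/4}+2^{-a'\delta/4})\,2^{-(a'-a)/24}v_{a'} .
\end{align*}
On the other hand, Lemma~\ref{approx} and (Y) bound the covariance by $O(2^{a'}v_{a'}\vartheta^{|j|/3})$. Use this when $|j|$ exceeds a large multiple of $a'$, and the previous bound otherwise. For $R$, use $R\lesssim m^{-\gamma}$ in place of~\eqref{size}.
\end{proof}

The next estimate is of the same type as~\cite[Theorem 5.1]{NST}.

\begin{cor}\label{max}
For every $\eps>0$, with probability tending to $1$,
\[
\max_{k\le n}|S_kV|\le n^{\max(h,1/2)+\eps},\qquad \max_{k\le n}|S_kR-k/\mu(M)|\le n^{\gamma+\eps}.
\]
\end{cor}

\begin{proof}
With probability tending to $1$, the set $\{m\le n^{-1-\eps'}\}$ is not visited up to time $n$. Replace the function by $0$ on this set. If $h\ge1$, apply Markov's inequality to $S_n|V|$. If $h<1$, the truncation changes $n\E V$ by $O(n^h)$, and we apply~\eqref{var} and the maximal inequality. The same argument applies to $R$. Take $\eps'$ small.
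\end{proof}

\begin{prop}\label{induced}
Let $n'=\lfloor n\mu(M)\rfloor$. Then $(S_{n'}V-n(c_n-c))/b_n\dto X$ under $\mu_M$, with $b_n$ and $X$ as in Theorem~\ref{main}.
\end{prop}

\subsection{Proof of Proposition~\ref{induced} for $h>1/2$}
Fix $K>1$ and write $V/b_n=Y+Z$, where $Y=b_n^{-1}V\one_{\{m\le K/n\}}$. By~\eqref{var},
\begin{equation}\label{small}
\Var S_{n'}Z\lesssim K^{1-2h}.
\end{equation}

\emph{The limiting space.} Let $(\mathcal Y,\lambda)$ be the disjoint union, over the dominant sources, of the spaces of pairs $(u,A_i)$ in (S), now with $u\in(0,\infty)$. Put $\Psi=A_iu^{-h}$ and $\Psi_K=\Psi\one_{\{u\le K\}}$.

For a dominant periodic pole use instead $(\Omega,\frac12\lambda_0\,dy)$, with $u=|y|^2$ and $\Psi$ as in Section~\ref{s:per}. There $\Psi_K$ is the sum of $f(y')=|y'|^{-p}\one_{\{|y'|^2\le K\}}$ over the orbit of $y$.

In all cases $\lambda(u\le t)$ is proportional to $t$, $|\Psi_K|\le|\Psi|\lesssim u^{-h}$, and $\Psi$ maps $\lambda$ to $\Pi$.

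\emph{Large values.} We claim that
\begin{equation}\label{large}
\E e^{\mathrm i\xi S_{n'}Y}\to\exp\int(e^{\mathrm i\xi\Psi_K}-1)\,d\lambda .
\end{equation}
With probability $1-O(1/\log n)$, $Y$ vanishes throughout the gaps. By Corollary~\ref{blocks} it is therefore enough to show that $(n'/L)(\E e^{\mathrm i\xi S_LY}-1)$ tends to the integral. Telescoping and stationarity give
\[
\E e^{\mathrm i\xi S_LY}-1=\sum_{l=0}^{L-1}G_l,\qquad G_l=\E\big[(e^{\mathrm i\xi Y}-1)e^{\mathrm i\xi(S_lY)\circ F}\big].
\]
We have $|G_l|\lesssim1/n$. By Lemma~\ref{short}, $n|G_l-G_k|\lesssim\vartheta^k+Ln^{-\delta}$ for $k\le l<L$. So we need only compute $\lim_k\lim_nn'G_k$.

The integrand of $G_k$ is supported on the sets $E_i(K/n)$. By Lemmas~\ref{short} and~\ref{cluster}, outside measure $o(1/n)$, a point of $E_i(K/n)$ has no other encounter with any $E_{i'}(K'/n)$ at the times $0,\dots,k$, for any fixed $K'$. The only exception is formed by the returns along a periodic pole. By (S), each source other than a periodic pole thus contributes its part of the integral in~\eqref{large}.

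For a periodic pole write $x=x_0+y/\sqrt n$. Then $n\mu$ tends to $\frac12\lambda_0\,dy$, and the rescaled returns tend to the forward orbit of $y$. If the pole is not dominant, its contribution is $0$. If it is dominant, its contribution is
\[
\frac{\lambda_0}2\int_{\R^2}\Big(e^{\mathrm i\xi\sum_{l\ge0}f(B^ly)}-e^{\mathrm i\xi\sum_{l\ge1}f(B^ly)}\Big)dy,
\]
where the sums run along the orbit. Since $B$ preserves area, we may integrate over $\Omega$ and sum over each orbit. That sum telescopes to $e^{\mathrm i\xi\Psi_K}-1$. This proves~\eqref{large}.

\emph{Centering.} Let $\mathsf m_n=n'\E Z-n(c_n-c)/b_n$. By (S) and~\eqref{size}:
\begin{itemize}
\item if $h<1$, then $\mathsf m_n=-n'\E Y\to-\int\Psi_K\,d\lambda$;
\item if $h=1$, then $\mathsf m_n\to-\int(\Psi_K-\Psi_1)\,d\lambda$;
\item if $h>1$, then $|\mathsf m_n|\lesssim K^{1-h}$.
\end{itemize}
Add this shift to~\eqref{large} and let $K\to\infty$. By dominated convergence the exponent tends, in the three cases, to the $\lambda$-integral of
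\[
e^{\mathrm i\xi\Psi}-1-\mathrm i\xi\Psi,\qquad e^{\mathrm i\xi\Psi}-1-\mathrm i\xi(\Psi-\Psi_1),\qquad e^{\mathrm i\xi\Psi}-1 .
\]
In the middle case, $\Psi-\Psi_1$ is bounded and $\Psi_1=0$ for $u>1$. Each limit is the exponent of a stable law with L\'evy measure $\Pi\ne0$. By~\eqref{small}, the centered sum of $Z$ is negligible as $K\to\infty$. \qed

\subsection{Proof of Proposition~\ref{induced} for $h\le1/2$}
Now $x_0$ is grazing, and so it is not periodic. By Lemmas~\ref{short} and~\ref{cluster}, for fixed $j$ and fixed $a'-a$,
\begin{equation}\label{diag}
\Cov(X_a,X_{a'}\circ F^j)=\one_{\{j=0,\,a=a'\}}\E X_a^2+o(v_a)\qquad(a\to\infty).
\end{equation}
By (S), $\E X_a^2\asymp v_a$ for large $a$. In all cases $\sum_{2^a\le n}v_a\asymp b_n^2/n$.

Let $Z$ be the sum of the $X_a$ with $2^a\le n/\log^{10}n$. With probability tending to $1$, the set $\{m\le1/(n\log n)\}$ is not visited. Its contribution to $n\E V$ is $O(b(n\log n)/\log n)=o(b_n)$. The rest of $V-Z$ involves $O(\log\log n)$ values of $a$, all of order $\log n$. By~\eqref{var}, its sum has variance $o(b_n^2)$.

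It remains to treat $Z-\E Z$, and by Corollary~\ref{blocks} we may regard the block sums as independent, and likewise the gap sums. By~\eqref{var}, the gaps contribute variance $O(b_n^2/\log n)$. Each block sum is $O(L\,b(n/\log^{10}n))=o(b_n)$. Lindeberg's theorem therefore gives a centered normal limit with variance
\[
\sigma^2=\lim_n\frac{n'}{Lb_n^2}\Var S_LZ,
\]
provided this limit exists.

If $h=1/2$, then~\eqref{cov1},~\eqref{diag} and dominated convergence give $\Var S_LZ\sim L\sum_a\E X_a^2$, summed over the $a$ that occur in $Z$. By (S),
\[
\mu(M)\,\E X_a^2\sim v_a\log2\sum_{i\ \mathrm{dominant}}\lambda_iA_i^2 .
\]
Summing over $a$ gives the variance in Theorem~\ref{main}(b).

If $h<1/2$, let $\langle f,f'\rangle=\sum_{j\in\Z}\Cov(f,f'\circ F^j)$. By~\eqref{cov1} this is a well defined positive semidefinite form on the span of $V$ and the $X_a$, and $\sigma^2=\mu(M)\langle V,V\rangle$. By~\eqref{cov1} and~\eqref{diag}, $\langle V,X_a\rangle=\E X_a^2+o(v_a)$, which is positive for large $a$. The Cauchy--Schwarz inequality gives $\langle V,V\rangle>0$. \qed

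\section{Lifting from the induced system}\label{s:lift}

\subsection{Proof of Theorem~\ref{main}}
For $x\in M$ let $N_n$ be the number of visits to $M$ at the times $0,\dots,n-1$. The difference between $\sum_{j<n}(\phi\circ T^j-c)$ and $S_{N_n}V$ is a fixed, almost everywhere finite function evaluated at $T^nx$. Since $\mu_M\le\mu/\mu(M)$, this difference is tight.

Choose $\gamma'\in(\gamma,1)$. By Corollary~\ref{max} for $R$, we have $|N_n-n'|\le n^{\gamma'}$ with probability tending to $1$. By stationarity and Corollary~\ref{max} for $V$, with $\eps$ small,
\[
\max_{|k-n'|\le n^{\gamma'}}|S_kV-S_{n'}V|\lesssim n^{\gamma'(\max(h,1/2)+\eps)}=o(b_n)
\]
with probability tending to $1$. Proposition~\ref{induced} now gives the theorem under $\mu_M$. A change of measure gives it under $\mu$. \qed

\subsection{Proof of Theorem~\ref{func}}
Consider the block sums and the gap sums of $b_n^{-1}(V-(c_n-c)/\mu(M))$. The gaps make up a fraction $O(1/\log n)$ of the time. On them, in the notation of the stable case, $Y$ vanishes with probability tending to $1$. By Lemma~\ref{cov} and the bounds on $\mathsf m_n$, what remains has mean and variance $O(1/\log n)$. So the gaps add up to $0$ in the limit, and the blocks to $X$.

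By Corollary~\ref{blocks} and Skorokhod's theorem, the two partial sum processes converge in $J_1$, to $0$ and to the L\'evy process. By Corollary~\ref{max}, $\max_{k\le n}|S_kR-k/\mu(M)|=o(n)$ in probability, even after multiplication by $\log n$. We may therefore pass from $F$-time to $T$-time, both in the time variable and in the centering. Hence the process of the theorem, sampled at the ends of the blocks, converges in $J_1$.

Since $\mu_M(R>k)\lesssim k^{-1/\gamma}$, successive sampling times are, in probability, $O(Ln^\gamma)$ collisions apart. Since $\phi\ge0$, the process can decrease between them by at most $O(c_nLn^\gamma/b_n)=o(1)$. So it is uniformly close to a process with the same samples that is monotone between sampling times. The $M_1$ distance from such a process to the sampled one is at most the mesh, which tends to $0$. This proves convergence under $\mu_M$, and hence under $\mu$. \qed

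\section{Discussion and open problems}

Corollary~\ref{tip} has a simple explanation. An excursion of depth $s$ has probability of order $s^\beta$. Of its $s^{1-\beta}$ collisions, only about $s^{2-\beta}$ come within $O(s)$ of the pole, and each of these contributes about $s^{-p}$. The exponent is therefore $(\beta-2+p)/\beta$.

We have not proved a functional limit theorem for $h\le\gamma$. In that range the sum need not be monotone along a deep excursion, and $M_1$ convergence can fail even for H\"older observables~\cite{MV}. It would be interesting to describe the limiting shape of the jumps there, and to treat tables that also have ordinary corners.

\section{Appendix: a pole over a cusp with $\beta=2$}

Here neighboring collisions are as far from each other as from the pole, so the sum cannot be replaced by an integral. We keep the notation of Section~\ref{s:cusp}. The variable $A$ below is the amplitude meant in Section~\ref{s:main}.

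\begin{prop}\label{nonflat}
Let $\Delta=0$ and $\beta=2$. In rows 6 and 7 the conclusion of Proposition~\ref{sum} holds. In rows 4, 5 and 8, $u^H\widehat V$ is bounded. In these rows, conditionally on $E_i(t)$, the pair $(u/t,u^H\widehat V)$ converges in law as $t\to0$ to a pair of independent variables. The first is uniform on $(0,1)$, and the second, $A$, is not almost surely zero.
\end{prop}

\begin{proof}
By symmetry assume $\theta_0\le\pi/2$. Call the wall on which $\theta=\eta$ the first wall.

\emph{Step 1: an interpolating flow.} Let $\mathbf x_k=(s_k,\eta_k)$ and $\Xi(s,\eta)=(-2w(s)\cot\eta,\,2w'(s))$. Expand~\eqref{rec} around collision $k$, using $\psi_{k-1}=\eta_k-a_k$, $\psi_k=\eta_k+a_k$ and the $C^3$ regularity of the walls. Measuring $s$ in units of $s_k$ and $\eta$ in units of $\sin\eta_k$, we get, for small $\delta_k$,
\[
\mathbf x_{k+1}+\mathbf x_{k-1}=2\mathbf x_k+O(\delta_k^2),\qquad \mathbf x_{k+1}-\mathbf x_{k-1}=\Xi(\mathbf x_k)+O(\delta_k^3).
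\]
In these units $\Xi$ has $C^2$ norm $O(\delta_k)$ near $\mathbf x_k$. So two collisions form one step of the midpoint rule, and agree with the time-one map of $\Xi$ up to $O(\delta_k^3)$. One collision agrees with the time-$\frac12$ map up to $O(\delta_k^2)$.

Extend $w$ to $[0,\infty)$ with $w''\asymp1$. The flow preserves $y=w(s)\sin\eta$, and the time elapsed since $\eta=0$ is
\[
\tau(y,\eta)=\int_0^\eta\frac{d\eta'}{2w'(w^{-1}(y/\sin\eta'))}.
\]
On the entering half, $y\,\partial_y\tau$ and $\sin\eta\,\partial_\eta\tau$ are $O(1/\delta_k)$. So two collisions change $\log y$ by $O(\delta_k^3)$ and $\tau$ by $1+O(\delta_k^2)$. On the exiting half the same holds for $\tau(y,\eta)-\tau(y,\pi)$.

Let $k_1$ be the first collision on the first wall with $\eta\ge\pi/2$. From now on $y$ denotes the value at $k_1$, and $U=\tau(y,\eta_{k_1})-\tau(y,\pi/2)$. Summing the errors by means of~\eqref{delta} gives, for $k_0\le k\le N-k_0$,
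\begin{equation}\label{phase}
\begin{gathered}
w(s_k)\sin\eta_k=y(1+O(\delta_k^2)),\\
\tau(y,\eta_k)=\tau(y,\pi/2)+U+\tfrac12(k-k_1)+O(\delta_k).
\end{gathered}
\end{equation}

\emph{Step 2: the phases.} We have $y\sim Cu/2$ and $\sin\eta\,ds\,d\eta=2\,dy\,dU$. The collisions $k_1$ fill the region $0\le U<1+o(1)$ exactly once. So on $E_i(t)$ the pair $(u/t,U)$ is asymptotically uniform on the unit square, in total variation. Put $\tau_0(y)=\tau(y,\pi/2)-\tau(y,\theta_0)$ and, modulo $1$,
\[
U_1=\tau_0(y)+U,\qquad U_2=\tau_0(y)-U-\tfrac12 .
\]
By~\eqref{phase}, these are the phases, relative to $\theta=\theta_0$, of the collisions on the two walls.

If $\theta_0<\pi/2$, differentiation under the integral shows that $y^{3/2}\tau_0'(y)$ has a negative limit as $y\to0$. Hence $\tau_0(y)$ modulo $1$ becomes uniform and independent of $(u/t,U)$. It follows that $u/t$, $U_1$ and $U_2$ become independent and uniform. If $\theta_0=\pi/2$, then $U_1=U$ and $U_2=-U-\frac12$. In the formulas for $A$ below, $(U_1,U_2)$ has this limiting law.

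\emph{Step 3: row 4.} Near $\theta_0$ the collisions on either wall have abscissa asymptotic to $\sigma_0=(u/\sin\theta_0)^{1/2}$ and angular spacing asymptotic to $2C\sigma_0$. The $n$th of them from $\theta_0$ contributes $O(\sigma_0^{-p}(1+|n|)^{-p})$, which is summable. The collisions away from $\theta_0$, and the centering, contribute $O(N)=o(u^{-p/2})$. Thus
\[
A=\sin^{p/2}\theta_0\sum_{n\in\Z}\big[(1+2C|n+U_1|)^{-p}+(1+2C|n+U_2|)^{-p}\big]>0.
\]

\emph{Step 4: rows 6 and 7.} Now $\theta_0=0$ and $H=p/3$. On the first wall, $d_k=\eta_k(1+O(\delta_k))$ and $\sin\eta_k\asymp u^{1/3}\delta_k^{-2/3}$. As in the proof of~\eqref{riem}, the $k$th term of $\widehat V$ equals
\[
\frac{u^{-1/2}}{2C}\int_{\eta_k}^{\eta_{k+2}}(\eta^{-p}-c)\sin^{1/2}\eta\,d\eta+O(\delta_k\eta_k^{-p}).
\]
So for fixed $k\ge k_0$, the terms on the first wall from collision $k$ onward add up to
\begin{equation}\label{tail}
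\frac{u^{-1/2}}{2C}\int_{\eta_k}^\pi(\eta^{-p}-c)\sin^{1/2}\eta\,d\eta+O(u^{-p/3}k^{-2p/3})+O(\log(1/u)).
\end{equation}
Each earlier term is $O(u^{-p/3})$. The second wall is treated in the same way after reversing time. Since $\eta_{k_0}\asymp u^{1/3}$, this proves rows 6 and 7, and the boundedness in rows 5 and 8.

\emph{Step 5: rows 5 and 8.} Divide $s$ and $\eta$ by $u^{1/3}$. As $u\to0$, the recursion~\eqref{rec} near the entry converges to the homogeneous recursion in which $a_k=C_\pm s_k$, $z_k=\frac12C_\pm s_k^2$ and $\cot\psi$ is replaced by $1/\psi$. In the same limit $\tau$ tends to $\eta^{3/2}/(3C)$.

Take excursions with $u\to0$ and $U_1\to\bar U$. By Lemma~\ref{adiab}(b) and~\eqref{phase}, they have limit points, and each limit point is an orbit of the homogeneous recursion whose collisions on the first wall, suitably numbered by $n$, satisfy
\[
s^2\eta\to1,\qquad \eta/s=3C(n+\bar U)+O(1/n).
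\]
These conditions determine the orbit. Indeed, over two collisions the ratio $\chi=\eta/s$ evolves by a map $\chi\mapsto\chi+3C+O(1/\chi)$ that is meromorphic at infinity. Its derivative is $1+O(\chi^{-2})$, so the ratios of two orbits cannot approach each other unless they coincide. The condition $s^2\eta\to1$ then fixes the scale.

Followed backward, the limit orbit leaves after finitely many collisions. The true trajectories converge to it up to and including their first collision, unless its incoming line is tangent to a wall, or parallel to a wall with $C_\pm=0$. Up to scaling there is one such orbit for each wall, so at most two values of $\bar U$ are excluded.

For $p>3/2$ let $f_1(\bar U)$ be the sum of $(s+\eta)^{-p}$ over the collisions of the limit orbit on the first wall. For $p<3/2$ let it be the limit of the partial sums minus $\eta^{3/2-p}/(C(3-2p))$, with $\eta$ taken at the last collision included. Define $f_2$ likewise for the second wall, in reversed time. Letting $k\to\infty$ in~\eqref{tail}, and using $I=0$ in row 8, shows that these limits exist uniformly and that
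\[
A=f_1(U_1)+f_2(U_2).
\]

In row 5, $A>0$. For row 8, suppose that the first wall has $C_\pm>0$; otherwise use the second. Move the incoming line of a normalized limit orbit across a tangency with this wall. One collision appears, with contribution close to $s^{-p}>0$, while the other collisions move continuously. The phase moves continuously and injectively, by the uniqueness above. So $f_1$ has a jump and is not almost surely constant. Since $U_1$ and $U_2$ are independent, $A$ is not almost surely zero.
\end{proof}

\end{document}
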